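\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fin}{\mathrm{Fin}}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Ideal versions of the bounding number without games}
\author{Claude}
\date{Autonomous unpublished manuscript}


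\begin{abstract}
Given an ideal $\I$ on $\omega$, let $\cD_\I$ consist of the functions in $\omega^\omega$ whose fibers lie in $\I$. Let $\bb(\I,\J,\K)$ be the least size of a subset of $\cD_\K$ which has no lower bound modulo $\I$ in $\cD_\J$. Filip\'ow and Kwela proved that
$\aleph_1\leq\bb(\I,\I,\I)\leq\bb=\bb(\I,\fin,\fin)=\bb(\I,\I,\fin)$
whenever $\I$ is a coanalytic weak P-ideal. Their proof rests on the determinacy of a game of Laflamme and on descriptions of the winning strategies of both players.

We give a short direct proof. Coanalyticity is used only to know that the restrictions of $\I$ have the Baire property. The same argument gives their equality $\bb(\I,\fin,\fin)=\bb$ for ideals with the Baire property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\I,\J,\K$ be ideals on $\omega$. The symbol $\cD_\I$ stands for the set of those $f\in\omega^\omega$ all of whose fibers belong to $\I$, and $g\leq_\I f$ means that $\{k:f(k)<g(k)\}\in\I$. We are concerned with the cardinal $\bb(\geq_\I\cap(\cD_\K\times\cD_\J))$, abbreviated to $\bb(\I,\J,\K)$. It is the least size of a subset of $\cD_\K$ with no $\leq_\I$-lower bound in $\cD_\J$.

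For maximal ideals, such cardinals go back to Canjar's work on ultrapowers~\cite{Canjar}. They reappeared in the theory of ideal quasi-normal convergence~\cite{FS,Staniszewski}. Kwela~\cite[Corollary~2.10]{Kwela} obtained $\bb\leq\bb(\I,\I,\fin)\leq\dd$ for weak P-ideals and $\bb(\I,\I,\fin)=\bb$ for ideals contained in an $F_\sigma$ ideal (see Repick\'y~\cite{Repicky} for a generalization to capacitous ideals). Filip\'ow and Kwela~\cite[Theorem~6.8]{FK} proved that every coanalytic weak P-ideal satisfies
\begin{equation}\label{eq:main}
\aleph_1\leq\bb(\I,\I,\I)\leq\bb=\bb(\I,\fin,\fin)=\bb(\I,\I,\fin).
\end{equation}

The substantial part of \eqref{eq:main} is $\bb(\I,\I,\fin)\leq\bb$, and in \cite{FK} it is reached in four steps. A game of Laflamme is determined when $\I$ is coanalytic (\cite[Theorem~5.1]{KStan}; see also \cite{KSab}). Player~I has no winning strategy when $\I$ is a weak P-ideal, and a winning strategy of Player~II makes $\I$ $\omega$-diagonalizable by $\I^*$-universal sets (both by \cite[Theorem~2.16]{Laflamme}). Finally, a diagonal argument over the universal sets gives the inequality.

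In this note we prove \eqref{eq:main} without games or universal sets. The point is that no structure theorem for $\I$ is needed, because the candidates $g\in\cD_\I$ for a lower bound can be refuted one at a time. Each $g$ is finite-to-one on some set $X\notin\I$, and Talagrand's lemma, applied to $\I\restriction X$, supplies the finite sets on which $g$ is too large. We include a proof of that lemma. Thus the only outside facts used for \eqref{eq:main} are the Baire category theorem and the Baire property of coanalytic sets.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:basic} contains the easy inequalities, which hold for all ideals. In Section~\ref{sec:nice} we prove \eqref{eq:main}. Section~\ref{sec:remarks}, which is not needed for the proof, discusses the hypotheses and shows that $\omega$-diagonalizable ideals are covered as well.

The ingredients have all appeared before, and our contribution is the way they are combined. Passing to a positive set on which $g$ is finite-to-one is how the upper bound $\dd$ is obtained in \cite[Lemma~2.4]{Kwela}. Our witnessing family is, in other notation, that of \cite[Lemma~2.6]{Kwela} and \cite[Theorem~6.7]{FK}, and its unboundedness is used as it is there. Talagrand's lemma is applied to $\I$ itself in \cite[Theorem~6.3]{FK} to compute $\bb(\I,\fin,\fin)$. Ideals whose restrictions all have the Baire property are considered in \cite{Staniszewski} and \cite{FKL}.

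\section{Preliminaries}
\label{sec:prelim}

We use the conventions $\max\emptyset=0$ for natural numbers and $\min\emptyset=\cc^+$ for cardinals. Sets such as $\{k\in\omega:f(k)<g(k)\}$ are abbreviated to $\{f<g\}$.

\subsection{Ideals}

An \emph{ideal} on a countably infinite set $X$ is a proper subfamily of $\cP(X)$ which contains the finite sets and is closed under subsets and finite unions. The finite subsets of $\omega$ form the ideal $\fin$. If $\I$ is an ideal on $\omega$ and $X\notin\I$, then the \emph{restriction} $\I\restriction X=\I\cap\cP(X)$ is an ideal on $X$.

We call $\I$ a \emph{weak P-ideal} if, given countably many members of $\I$, some $X\notin\I$ has finite intersection with each of them. In that case every $g\in\cD_\I$ is finite-to-one on some $X\notin\I$: apply the definition to the fibers of $g$.

Topological properties of an ideal on $X$ refer to the Cantor space $\cP(X)=2^X$. By the theorem of Lusin and Sierpi\'nski, analytic and coanalytic subsets of a Polish space have the Baire property (see \cite[21.6 or 29.14]{Kechris}).

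\subsection{The bounding numbers}

As usual, $\leq^*$ is the relation $\leq_\fin$, and $\bb$ is the least size of a subset of $\omega^\omega$ with no $\leq^*$-upper bound.

\begin{definition}
For ideals $\J\subseteq\I$ and $\K$ on $\omega$, put
\[
\bb(\I,\J,\K)=\min\{|\cF|:\cF\subseteq\cD_\K\land\forall g\in\cD_\J\ \exists f\in\cF\ (\{f<g\}\notin\I)\}.
\]
\end{definition}

\begin{remark}
In \cite{FK} this symbol is defined by the condition $\bigcup_n(A_n\cap\bigcup_{i\leq n}E_i)\notin\I$, where $\langle A_n\rangle$ is a partition of $\omega$ into members of $\J$ and $\langle E_n\rangle$ is a disjoint sequence in $\K$. The two definitions agree. Indeed, adding each uncovered $k$ to $E_k$ can only enlarge the union, so we may take $\langle E_n\rangle$ to be a partition. Then $A_n$ and $E_n$ are the fibers of some $g\in\cD_\J$ and $f\in\cD_\K$, and the union is $\{f\leq g\}$. Replacing $\leq$ by $<$ does not change the cardinal, because $g'=\max\{g-1,0\}$ is in $\cD_\J$ and $\{f\leq g'\}\subseteq\{f<g\}\cup\{g=0\}$, where $\{g=0\}\in\I$.
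\end{remark}

For a strictly increasing $u\in\omega^\omega$, let $u^-(k)=\min\{n:k\leq u(n)\}$. Then
\begin{equation}\label{eq:inverse}
u^-(k)\leq n\iff k\leq u(n),
\end{equation}
and in particular $u^-\in\cD_\fin$.

\section{Basic relationships between the bounding numbers}
\label{sec:basic}

The following inequalities are known (see \cite{FS} and \cite[Theorem~4.2]{FK}). We prove them to keep the note self-contained.

\begin{proposition}\label{prop:basic}
For all ideals $\J\subseteq\I$ on $\omega$:
\begin{enumerate}
\item $\aleph_1\leq\bb(\I,\I,\I)\leq\bb(\I,\I,\fin)$;\label{basic:III}
\item $\bb\leq\bb(\I,\J,\fin)$.\label{basic:b}
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{basic:III}) Given $f_0,f_1,\ldots\in\cD_\I$, put $g(k)=\min_n\max\{n,f_n(k)\}$. Then $\{g\leq m\}=\bigcup_{n\leq m}\{f_n\leq m\}\in\I$ for each $m$, so $g\in\cD_\I$. Also $\{f_n<g\}\subseteq\{f_n<n\}\in\I$, so $g\leq_\I f_n$ for each $n$. This gives the first inequality. The second holds because $\cD_\fin\subseteq\cD_\I$.

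(\ref{basic:b}) Let $\cF\subseteq\cD_\fin$ have size less than $\bb$. For $f\in\cF$ put $h_f(n)=\max f^{-1}[\{n\}]$, and take a strictly increasing $u$ with $h_f\leq^*u$ for all $f\in\cF$. Each $f\in\cF$ is finite-to-one, so $k\leq h_f(f(k))\leq u(f(k))$ for all but finitely many $k$. By \eqref{eq:inverse}, $u^-\leq^*f$. Hence $u^-\in\cD_\fin\subseteq\cD_\J$ is a $\leq_\I$-lower bound of $\cF$.
\end{proof}

\section{Nice ideals}
\label{sec:nice}

We first prove one theorem about ideals with the Baire property. Both equalities in \eqref{eq:main} are special cases of it.

\subsection{Ideals with the Baire property}

The next lemma and its proof are classical.

\begin{lemma}[{Talagrand~\cite[Th\'eor\`eme~21]{Talagrand}}]\label{lem:Talagrand}
If an ideal $\I$ on $X$ has the Baire property, then there are pairwise disjoint finite sets $F_0,F_1,\ldots\subseteq X$ such that no member of $\I$ includes $F_n$ for infinitely many $n$.
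\end{lemma}

\begin{proof}
First, $\I$ is meager. Otherwise it is comeager in some set $\{A\subseteq X:A\cap S=s\}$ with $s\subseteq S$ and $S$ finite. The map $A\mapsto A\triangle(X\setminus S)$ is a homeomorphism of this set onto itself, so by the Baire category theorem some $A$ belongs to $\I$ together with its image. Their union is cofinite in $X$, which is impossible.

Cover $\I$ by nowhere dense sets $K_0\subseteq K_1\subseteq\cdots$. Suppose that $F_i$ has been chosen for $i<n$, and let $S=\bigcup_{i<n}F_i$. The set $\{A\triangle s:A\in K_n,\ s\subseteq S\}$ is nowhere dense, and membership in it does not depend on the coordinates in $S$. Hence there are finite sets $T_n\subseteq F_n\subseteq X\setminus S$ such that $A\cap F_n=T_n$ implies $A\notin K_n$.

If $N\subseteq\omega$ is infinite, then $\bigcup_{n\in N}T_n$ lies outside $K_n$ for every $n\in N$, and so outside $\I$. Therefore no superset of $\bigcup_{n\in N}F_n$ is in $\I$.
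\end{proof}

\begin{theorem}\label{thm:key}
Let $\J\subseteq\I$ be ideals on $\omega$. Suppose that every $g\in\cD_\J$ is finite-to-one on some $X\notin\I$ such that $\I\restriction X$ has the Baire property. Then $\bb(\I,\J,\fin)=\bb$.
\end{theorem}

\begin{proof}
Fix a $\leq^*$-unbounded family $\cU$ of strictly increasing functions with $|\cU|=\bb$. In view of Proposition~\ref{prop:basic}(\ref{basic:b}), it remains to check that no $g\in\cD_\J$ is a $\leq_\I$-lower bound of $\{u^-:u\in\cU\}$.

Given $g$, take $X$ as in the hypothesis, and let $F_n\subseteq X$ be the sets provided by Lemma~\ref{lem:Talagrand} for $\I\restriction X$. Each set $X\cap\{g\leq n\}$ is finite, so it meets only finitely many of them. Passing to a subsequence, we may assume that $g>n$ on $F_n$ for every $n$.

Choose $u\in\cU$ such that $\max F_n\leq u(n)$ for infinitely many $n$. For each such $n$, \eqref{eq:inverse} gives
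\[
u^-(k)\leq n<g(k)\quad\text{for all }k\in F_n.
\]
Thus $X\cap\{u^-<g\}$ includes $F_n$ for infinitely many $n$, and so $\{u^-<g\}\notin\I$.
\end{proof}

\begin{corollary}[{Filip\'ow and Kwela~\cite[Theorem~6.3]{FK}}]\label{cor:BP}
The equality $\bb(\I,\fin,\fin)=\bb$ holds for every ideal $\I$ on $\omega$ with the Baire property.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:key} with $\J=\fin$ and $X=\omega$.
\end{proof}

\subsection{Coanalytic weak P-ideals and \texorpdfstring{$\mathbf{\Pi}^0_4$}{Pi-0-4} ideals}

\begin{theorem}[{Filip\'ow and Kwela~\cite[Theorem~6.8]{FK}}]\label{thm:main}
Every coanalytic weak P-ideal $\I$ on $\omega$ satisfies
\[
\aleph_1\leq\bb(\I,\I,\I)\leq\bb=\bb(\I,\fin,\fin)=\bb(\I,\I,\fin).
\]
\end{theorem}

\begin{proof}
For each $X\notin\I$, the ideal $\I\restriction X=\I\cap\cP(X)$ is coanalytic in $\cP(X)$, so it has the Baire property. Since $\I$ is a weak P-ideal, every $g\in\cD_\I$ is finite-to-one on some such $X$. Hence Theorem~\ref{thm:key} applies with $\J=\I$ and with $\J=\fin$, which gives the two equalities. Proposition~\ref{prop:basic}(\ref{basic:III}) now gives the two inequalities.
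\end{proof}

As in \cite[Corollary~6.9]{FK}, there is a consequence for low Borel classes.

\begin{corollary}
Every $\mathbf{\Pi}^0_4$ ideal on $\omega$ satisfies \eqref{eq:main}.
\end{corollary}

\begin{proof}
Debs and Saint Raymond~\cite[Theorems~7.5 and~9.1]{DSR} showed that all $\mathbf{\Pi}^0_4$ ideals are weak P-ideals, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Remarks about the hypotheses}
\label{sec:remarks}

\begin{remark}
The proof of Theorem~\ref{thm:main} gives \eqref{eq:main} for every weak P-ideal whose restrictions all have the Baire property. In particular, it covers analytic weak P-ideals. The Baire property of $\I$ alone is not enough: if $\bb<\cf(\dd)$, the proof of \cite[Theorem~8.8]{FK} produces a meager weak P-ideal with $\bb(\I,\I,\fin)>\bb$.
\end{remark}

On the way to their theorem, Filip\'ow and Kwela prove \eqref{eq:main} for all ideals $\I$, definable or not, which are \emph{$\omega$-diagonalizable by $\I^*$-universal sets} \cite[Theorem~6.7]{FK}. This property says that there are families $\cZ_0,\cZ_1,\ldots$ of nonempty finite subsets of $\omega$ such that every $A\in\I$ satisfies:
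\begin{enumerate}
\item[(a)] for each $j$, some member of $\cZ_j$ is disjoint from $A$;
\item[(b)] for some $j$, no member of $\cZ_j$ is included in $A$.
\end{enumerate}
Their intermediate result also follows from Theorem~\ref{thm:key}.

\begin{proposition}
An ideal $\I$ which is $\omega$-diagonalizable by $\I^*$-universal sets satisfies the hypothesis of Theorem~\ref{thm:key} for every ideal $\J\subseteq\I$. Consequently, it satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Let $g\in\cD_\I$. For each $n$, use (a) to pick from each of $\cZ_0,\ldots,\cZ_n$ a set disjoint from $\{g\leq n\}$, and let $F_n$ be the union of these sets. As $g>n$ on $F_n$, the function $g$ is finite-to-one on $X=\bigcup_nF_n$, and each finite set meets $F_n$ for only finitely many $n$. Hence the closed sets
\[
K_m=\{A\subseteq X:F_n\not\subseteq A\text{ for all }n\geq m\}
\]
are nowhere dense in $\cP(X)$. By (b), they cover $\I\cap\cP(X)$. Since $X$ lies in none of them, $X\notin\I$. Moreover, $\I\restriction X$ is meager, so it has the Baire property. Now \eqref{eq:main} follows from Theorem~\ref{thm:key} and Proposition~\ref{prop:basic}(\ref{basic:III}).
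\end{proof}

\end{document}
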